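\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage{amssymb,array,geometry,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem*{result}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\an}{\mathfrak{a}}
\newcommand{\ct}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Counterexamples to the Bonetti--Meneghelli--Rastelli conjecture]{Screenings, Cosets and Counterexamples to the Bonetti--Meneghelli--Rastelli Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


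\begin{abstract}
Bonetti, Meneghelli and Rastelli conjectured that every complex reflection group $\Gamma \subset \mathrm{GL}(V)$ labels an $N=2$ vertex operator superalgebra that is realised in $\dim V$ copies of the $\beta\gamma bc$ system and has classical limit $\CC[V \oplus V^*]^\Gamma$. This conjecture is disproved here.

It is shown that any such algebra lies in the kernel of certain screening charges, and that a coset construction turns it into an algebra of the same kind for each parabolic subgroup. This forces a numerical identity among the angles between the mirrors of $\Gamma$. The identity is tested on all groups of rank two. As a result, the conjecture fails for $G(m,k,r)$ whenever $1<k<m$ and $r \geqslant 2$, and for sixteen of the exceptional groups.

\vspace*{2mm}
\noindent MSC: 17B69, 20F55

\noindent Keywords: Vertex algebras, screening charges, complex reflection groups
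\end{abstract}

\maketitle

\section{Introduction} \label{sec:Intro}

Four-dimensional superconformal field theories are a rich source of logarithmic vertex algebras \cite{BLL}. For theories with extended supersymmetry, Bonetti, Meneghelli and Rastelli \cite{BMR} proposed a uniform description of these algebras. Let $\Gamma \subset \mathrm{GL}(V)$ be a finite complex reflection group with degrees $d_1, \ldots, d_r$. They conjectured that $r$ copies of the $\beta\gamma bc$ system always contain an $N=2$ superconformal subalgebra $\cW_\Gamma$, of central charge $-3\sum_a (2d_a-1)$, whose classical limit is
\[
R_\Gamma = \CC[V \oplus V^*]^\Gamma .
\]
The case $\Gamma = \ZZ_2$ is a theorem of Adamovi\'{c} \cite{A}. Explicit constructions are given in \cite{BMR} for the cyclic and dihedral groups, the Coxeter groups of rank three and $G(3,1,2)$. For the symmetric groups, Arakawa, Kuwabara and M\"{o}ller \cite{AKM} constructed algebras with the predicted associated variety and free field realisation; see also \cite{He} for the corresponding gauge theory algebra. To our knowledge, no group has been shown to violate the conjecture.

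Our aim is to show that infinitely many groups do. Our use of screening charges draws on the work of Creutzig, Ridout and Wood \cite{CRW}. They let the screening charge of the $(1,p)$-model act on a lattice algebra that has been enlarged by an isotropic direction, locate their algebra $\mathcal{B}_p$ in its kernel, and recover smaller algebras as cosets by free fields. The $\beta\gamma bc$ system, with $\beta$ inverted, is such an enlargement of the lattice algebra of the $(1,2)$-model. We take similar steps, but to constrain a hypothetical algebra. We prove that $\cW_\Gamma$ has to lie in the kernel of $r$ screening charges of $(1,2)$ type. It then contains, locally, enough free fields for a coset to produce an algebra of the same kind for each parabolic subgroup. The cosets of rank one determine the poles of certain fields of $\cW_\Gamma$ along the mirrors (reflecting hyperplanes), and also restrict their regular parts. The following number measures the conflict between these two requirements.

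\begin{defn} \label{def:anomaly}
For a mirror $H$ of $\Gamma$, let $\mu_H+1$ be the order of its pointwise stabiliser, and let $\nu_H$ be a unit normal for an invariant hermitian form. Let $L \subset H$ be an intersection of mirrors of codimension two in $V$. The \emph{anomaly} of $(H,L)$ is
\[
\an(H,L) = \sum_{H'} \mu_{H'} \Bigl( \mu_{H'} + (2\mu_H + 2\mu_{H'} - 1)\, t_{H'} + (\mu_H + \mu_{H'} - 2)\, t_{H'}^2 \Bigr) - \Bigl( \sum_{H'} \mu_{H'} \Bigr)^2 ,
\]
where $H'$ runs over the mirrors other than $H$ that contain $L$, and
\[
t_{H'} = \frac{|(\nu_H, \nu_{H'})|^2}{1 - |(\nu_H, \nu_{H'})|^2}.
\]
\end{defn}

\noindent Our main result is that this number is an obstruction.

\begin{result}
If the conjectured algebra $\cW_\Gamma$ exists, then all the anomalies of $\Gamma$ vanish.
\end{result}

\noindent The anomalies are easy to evaluate. In the notation of Shephard and Todd \cite{ST}, we obtain:

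\begin{result}
The Bonetti--Meneghelli--Rastelli conjecture is false for the groups $G(m,k,r)$ with $1<k<m$ and $r \geqslant 2$, and for the exceptional groups
\[
G_5,\ G_7,\ G_9,\ G_{10},\ G_{11},\ G_{12},\ G_{13},\ G_{15},\ G_{16},\ G_{17},\ G_{18},\ G_{19},\ G_{20},\ G_{21},\ G_{22},\ G_{31}.
\]
\end{result}

\noindent The smallest of these is $G(4,2,2)$, of order $16$. The infinite family fits the finding of Aharony and Tachikawa \cite{AT} that S-folds realise only groups of the forms $G(m,1,r)$ and $G(m,m,r)$.

We use only three of the conjectured properties of $\cW_\Gamma$, which are isolated in Definition~\ref{def:model}. Simplicity and finite generation play no part. The free field realisation is essential, so we make no claim about algebras that merely have the predicted central charge and associated variety. Nor do we claim that $\cW_\Gamma$ exists whenever the anomalies vanish.

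Several further ideas are borrowed. The change of variables between $V$ and $V/\Gamma$ is that of the chiral de Rham complex \cite{MSV}. The expectation that $\cW_\Gamma$ looks generically like $\beta\gamma$ systems and symplectic fermions comes from \cite{BeMR}. Passing to parabolic subgroups by completion is modelled on \cite{BE}. The anomaly is similar in spirit to the locus equations of \cite{CFV}.

Section~\ref{sec:Free} introduces the free fields and states the part of the conjecture that we need. Section~\ref{sec:Main} contains the screening and coset constructions and the proof of the first theorem. In Section~\ref{sec:Groups}, we compute the anomalies and deduce the second.

\section{Ghost systems and reflection groups} \label{sec:Free}

Throughout, $\Gamma \subset \mathrm{GL}(V)$ is a finite complex reflection group, $r = \dim V$, and $u_1, \ldots, u_r$ are homogeneous generators of $\CC[V]^\Gamma$, of degrees $d_1, \ldots, d_r$. Subalgebras of vertex superalgebras are always graded by parity. We refer to \cite{LT} for the standard facts on reflection groups.

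For a mirror $H$, choose $\alpha_H \in V^*$ with kernel $H$ and a normal vector $\alpha_H^\vee \in V$ with $\alpha_H(\alpha_H^\vee) = 1$. The Jacobian of the $u_a$ is a non-zero multiple of $\prod_H \alpha_H^{\mu_H}$, so it is invertible on the complement $V^\circ$ of the mirrors. We put
\[
\ell = \sum_H \mu_H \log \alpha_H ,
\]
and write $\ell_i$ and $\ell_{ij}$ for the partial derivatives of $\ell$. The invariant polynomial vector fields form a free $\CC[V]^\Gamma$-module, and any basis of it is a frame on $V^\circ$.

\subsection{Free fields on the complement of the mirrors}

Let $x_i$ be linear coordinates on $V$ and $p_i$ the dual coordinates on $V^*$. We regard them as even fields and adjoin odd fields $b_i$ and $c_i$, with
\[
p_i(z) x_j(w) \sim \frac{\delta_{ij}}{z-w}, \qquad b_i(z) c_j(w) \sim \frac{\delta_{ij}}{z-w}.
\]
Let $\cE$ be the vertex superalgebra obtained by allowing arbitrary regular functions on $V^\circ$. Normal ordering identifies $\cE$ with the space of differential polynomials in $x$, $p$, $b$, $c$ having coefficients in $\CC[V^\circ]$. Products written without a mode index are products of such polynomials. The \emph{coefficient} of a monomial in the fermions and the differentiated variables is a function of $x$ and $p$.

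Write $D_y$ for the partial derivative with respect to a variable $y$. By Wick's theorem, the field of $a \in \cE$ is found by substituting $y_+(z) + y_-(z)$ for each generator $y$ and moving the $y_-(z)$ to the right. Here, $y_+(z)$ is multiplication by $e^{z\del} y$ and
\begin{equation} \label{eq:Wick}
\begin{aligned}
x_-(z) &= -\sum_{k \geqslant 0} \frac{k!}{z^{k+1}} D_{\del^k p}, &\qquad p_-(z) &= \sum_{k \geqslant 0} \frac{k!}{z^{k+1}} D_{\del^k x}, \\
b_-(z) &= \sum_{k \geqslant 0} \frac{k!}{z^{k+1}} D_{\del^k c}, & c_-(z) &= \sum_{k \geqslant 0} \frac{k!}{z^{k+1}} D_{\del^k b}.
\end{aligned}
\end{equation}
Each factor $y_-(z)$ is called a contraction. We expand fields as $a(z) = \sum_n a_{(n)} z^{-n-1}$.

The screening charges of interest are
\[
S_i = (b_i)_{(0)} = D_{c_i}.
\]
Their common kernel $\cF \subset \cE$ consists of the differential polynomials in $x$, $p$, $b$ and $\eta = \del c$. The fields $b$ and $\eta$ are symplectic fermions.

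We shall need three gradings. Each application of $\del$ adds $1$ to all of them, and the generators have the following degrees:
\[
\begin{array}{l|ccccc}
 & x & p & b & c & \eta \\ \hline
\text{level} & 0 & 1 & 1 & 0 & 1 \\
\text{colevel} & 1 & 0 & 1 & 0 & 1 \\
\text{twist} & 0 & 0 & 1/2 & -1/2 & 1/2
\end{array}
\]
An element is \emph{homogeneous} if it has a definite level and colevel. These two gradings are respected by operator products, whereas the twist obeys the following rule:
\begin{equation} \label{eq:shift}
\text{if $a$ has twist $t$, then the part of $a_{(n)}$ with $j$ contractions adds $t+j-n-1$ to the twist.}
\end{equation}
The same rule holds with the twist replaced by the number of derivatives, $\eta$ counting as one derivative. For $n \geqslant 0$, only $j \geqslant 1$ occurs.

The twist is non-negative on $\cF$. We write $w_t$ for the component of $w \in \cF$ of twist $t$ and call the lowest non-zero component the \emph{leading term} of $w$. Finally, let
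\[
\pi \colon \cE \longrightarrow \CC[V^\circ \times V^*]
\]
be the map that sets all fermions and all derivatives to zero. For $w \in \cF$, we have $\pi(w) = w_0$.

\subsection{The ghost system of the orbit space}

The operator $\dd = (p \cdot b)_{(0)}$ is the odd derivation that commutes with $\del$, sends $x \mapsto b$ and $c \mapsto p$, and kills $p$ and $b$. By the coordinate invariance of the chiral de Rham complex \cite[Sec.~3]{MSV}, the fields
\[
\beta_a = u_a(x), \qquad B_a = \dd \beta_a, \qquad C_a = \sum_i \frac{\del x_i}{\del u_a} c_i, \qquad \gamma_a = \dd C_a
\]
have the same operator product expansions as $x_a$, $b_a$, $c_a$ and $p_a$, respectively. They therefore generate $r$ copies of the $\beta\gamma bc$ system, which we denote by $\cM_\Gamma \subset \cE$. On $\cM_\Gamma$, the map $\pi$ sets $B$, $C$ and all derivatives to zero. Its image is the polynomial ring $\CC[\beta,\gamma]$.

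The $N=2$ superconformal structure used in \cite{BMR} is generated by
\[
G = \sum_a \bigl( d_a \beta_a \del C_a + (d_a - 1) \del\beta_a C_a \bigr), \qquad \Gb = \sum_a (\gamma_a)_{(-1)} B_a .
\]
We have $\sum_a d_a \beta_a C_a = x \cdot c$ and $\sum_a \del\beta_a C_a = \del x \cdot c$, while Wick's theorem gives $\sum_a (C_a)_{(-1)} B_a = c \cdot b - \del\ell$. Applying $\dd$ to the last identity, we find
\begin{equation} \label{eq:N=2}
G = x \cdot \eta, \qquad \Gb = p \cdot b - \del \dd \ell, \qquad J = -G_{(1)} \Gb = x \cdot p - \del\ell .
\end{equation}
Thus, $\Gb_{(0)} = \dd$, and $G_{(0)}$ is the odd derivation that commutes with $\del$, sends $p \mapsto -\eta$ and $b \mapsto -\del x$, and kills $x$ and $c$. The level is measured by the mode $(1)$ of $-G_{(0)} \Gb = \del x \cdot p - b \cdot \eta - \del^2 \ell$, and $J_{(0)}$ measures the colevel minus the level. A subalgebra containing $G$ and $\Gb$ is therefore spanned by homogeneous elements. In terms of the quantum numbers $(h,m)$ of \cite{BMR}, the level is $h-m$ and the colevel is $h+m$.

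\subsection{The conjecture}

The conjecture consists of the statements (i)--(vii) of \cite[Sec.~1.1]{BMR}. By (v), $\cW_\Gamma$ is an $N=2$ subalgebra of $\cM_\Gamma$. By (i) and (ii), its strong generators of level zero are $r$ chiral primaries of colevels $d_a$, which are realised as the $\beta_a$. Since the level is non-negative and additive, these generate the whole subspace of level zero. By (vi), there is an isomorphism of Poisson algebras $\varphi \colon R_\Gamma \to \pi(\cW_\Gamma)$, which we take to match the quantum numbers as in (ii) and (iii).

We are free to choose the basic invariants to be $u_a = \varphi^{-1}(\beta_a)$. Then, $\varphi$ is the identity. Indeed, an invariant linear in $p$ is determined by its Poisson brackets with the $u_a$, and these invariants generate the fraction field of $R_\Gamma$ over that of $\CC[V]^\Gamma$. The conjecture therefore asserts, in particular, that $\Gamma$ has a model in the following sense.

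\begin{defn} \label{def:model}
A \emph{model} for $\Gamma$ is a vertex subalgebra $\cW \subseteq \cM_\Gamma$ such that
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $\cW$ contains $G$ and $\Gb$;
\item the subspace of $\cW$ of level zero is $\CC[\beta_1, \ldots, \beta_r]$;
\item $\pi(\cW) = R_\Gamma$.
\end{enumerate}
\end{defn}

\noindent For $G(4,2,2)$, the chiral primaries could not have been realised in any other way. The $\beta_a$ and $C_a$ then have colevels $4$ and $-3$, so the $\beta_a$ span the subspace of $\cM_\Gamma$ of level $0$ and colevel $4$.

In a model, every $f \in R_\Gamma$ has an even preimage under $\pi$, which may be taken homogeneous if $f$ is. We call such a preimage a \emph{lift} of $f$.

\section{Screenings, cosets and the anomaly} \label{sec:Main}

In this section, $\cW$ is a model for $\Gamma$. We first show that it is annihilated by the screening charges and that it yields models for all parabolic subgroups. We then compare the models of ranks one and two.

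\subsection{A model lies in the kernel of the screenings}

\begin{prop} \label{prop:screening}
Every model is contained in $\cF$.
\end{prop}
\begin{proof}
\emph{Step 1.} An element of $\cW$ of level one has the form
\[
w = v \cdot p + \rho \cdot \eta + b \cdot \phi + \del x \cdot \chi ,
\]
where the components of $v$, $\rho$, $\phi$ and $\chi$ are functions of $x$ and $c$. Applying (M2) to $(\beta_a)_{(0)} w = -v \cdot \nabla u_a$ shows that $v$ is independent of $c$. Applying it to $(B_a)_{(1)} w = \pm \rho \cdot \nabla u_a$ then shows the same for $\rho$. In particular, $\rho = 0$ if $w$ is even. For each invariant polynomial vector field $v$, let $P_v$ be a lift of $v \cdot p$ of level one.

We claim that if $v = \rho = 0$, then $\phi$ and $\chi$ are independent of $c$. On such elements, $(B_a)_{(0)}$ acts as $\nabla u_a \cdot D_c$. A counterexample would thus give one of degree exactly one in $c$, which we may take to have definite parity. If it is even, then $\phi$ is linear in $c$ and non-zero, and we replace $w$ by $G_{(0)} w = -\del x \cdot \phi$. We may therefore assume that $w$ is odd, with $\chi$ linear in $c$ and non-zero. But then $(P_v)_{(1)} w = v \cdot \chi$ is odd, of level zero, and non-zero for a suitable $v$. This contradicts (M2), proving the claim.

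The claim applies to $(B_a)_{(0)} P_v$ and shows that $P_v$ has degree at most one in $c$. Hence,
\[
P_v = v \cdot p + b \cdot A_v c + \del x \cdot \chi_v ,
\]
where the matrix $A_v$ and the covector $\chi_v$ depend on $x$ only. By the claim again, $A_v$ is determined by $v$. Comparing with $(\beta_a)_{(-1)} P_v$ shows that it is $\CC[V]^\Gamma$-linear in $v$. So $A_v = \sum_i v_i A_i$, where the entries of the $A_i$ are regular on $V^\circ$ and homogeneous of degree $-1$.

\emph{Step 2.} We show that $A_i = 0$. Let $f, g \in \CC[V^*]^\Gamma$ be homogeneous, with lifts $\hat f$ and $\hat g$, and let $n = \deg f > 0$. The coefficients of the $b_j c_k$ in $\hat f$ form a matrix $M$ of degree $n-1$ in $p$. On the terms without derivatives, $(\beta_a)_{(0)}$ acts as $-\nabla u_a \cdot D_p$. Applying any $n-1$ of these operators to $\hat f$ gives an even element of level one, so Step 1 yields
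\[
M = \sum_i (D_{p_i} f) A_i .
\]
The coefficient of $b_j$ in $\dd \hat f$ is therefore $-(Mp)_j$. Every term of $G_{(0)} \hat g$ has at least one derivative, and the coefficient of $\eta_j$ in it is $-D_{p_j} g$. By \eqref{eq:shift} for the number of derivatives, only the contraction of $\eta_j$ with $b_j$ contributes to
\[
\pi \bigl( (G_{(0)} \hat g)_{(1)} \dd \hat f \bigr) = \pm \sum_{i,j} (D_{p_i} f) (D_{p_j} g) (A_i p)_j .
\]
By (M3), this is a polynomial. Let $f$ and $g$ run over a set of basic invariants of $V^*$. Their Jacobian matrix is invertible over $\CC(p)$, so the $A_i$ are polynomial in $x$. Having degree $-1$, they vanish.

\emph{Step 3.} The fields $\beta_a$, $B_a$, $P_v$ and $v \cdot \eta = -G_{(0)} P_v$ now lie in $\cW \cap \cF$, so their modes commute with the $S_i$, up to sign. Suppose that $w \in \cW$ has minimal level subject to $S_i w \neq 0$ for some $i$. This level is positive, by (M2), and $S_i w$ is killed by every mode of these four families that lowers the level.

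Let $s$ be the component of $S_i w$ with the fewest derivatives. It is killed by the single contraction parts of the corresponding modes of $u_a$, $\nabla u_a \cdot b$, $v \cdot \eta$ and $v \cdot p$. For $u_a$, this says that $\nabla u_a(x_+(z)) \cdot x_-(z) s$ has no pole in $z$. The matrix of the $\nabla u_a(x_+(z))$ is an invertible power series, so $x_-(z) s = 0$. In the same way, the other three families show that $b_-(z) s$, $\del_z c_-(z) s$ and $p_-(z) s$ have at most simple poles. By \eqref{eq:Wick}, $s$ depends only on the undifferentiated $x$ and $c$. It thus has level zero, which is impossible because $S_i$ preserves the level.
\end{proof}

\noindent The elements of $\cW$ usually have poles along the mirrors, as $J$ does. These poles never occur in the leading term.

\begin{prop} \label{prop:poly}
The leading term of every non-zero element of $\cW$ is polynomial in $x$.
\end{prop}
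\begin{proof}
Let $s$ be a leading term of twist $t$. For $t = 0$, the assertion is (M3). We proceed by induction on $t$.

Fix a point of $V \oplus V^*$ with trivial stabiliser, and call a differential polynomial \emph{regular} if its coefficients are rational functions of $(x,p)$ defined at this point. Choose $f^1, \ldots, f^{2r} \in R_\Gamma$ that are local coordinates there, and lifts $\hat f^j$. The components of $\dd \hat f^j$ and $G_{(0)} \hat f^j$ of twist $1/2$ are $b \cdot D_x f^j$ and $-\eta \cdot D_p f^j$. Let $a$ be one of these components or one of the $f^j$, and let $n \geqslant 1$. By \eqref{eq:shift}, the single contraction part of $a_{(n)} s$ is either zero or a leading term of twist less than $t$. In both cases, it is polynomial.

Taking $a = f^j$, we learn that the coefficients of $z^{-2}, z^{-3}, \ldots$ in
\[
(e^{z\del} D_x f^j) \cdot x_-(z) s + (e^{z\del} D_p f^j) \cdot p_-(z) s
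\]
are regular. The matrix that appears here has an inverse which is a power series with regular coefficients. Hence, $D_{\del^k x} s$ and $D_{\del^k p} s$ are regular for $k \geqslant 1$.

Now take $a = b \cdot D_x f^j$ and $a = \eta \cdot D_p f^j$. The bosonic contractions contribute regular terms, by what we have just shown. Since the matrices $(D_x f^j)$ and $(D_p f^j)$ have rank $r$ at our point, the same argument shows that the derivatives of $s$ with respect to all the $\del^k \eta$ and $\del^k b$ are regular.

We have now treated every variable of positive twist. As $t > 0$, Euler's identity for the twist shows that $s$ is regular. Finally, the generic point of $H \times V^*$ has trivial stabiliser for every mirror $H$, so $s$ has no poles.
\end{proof}

\subsection{Parabolic subgroups as cosets}

Let $L$ be an intersection of mirrors and $V'$ its orthogonal complement. By Steinberg's theorem, the pointwise stabiliser $\Gamma_L$ of $L$ is a reflection group on $V'$, generated by the reflections whose mirrors contain $L$. We mark the variables belonging to $V'$ and $L$ with one and two primes, respectively.

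Fix $x_0 \in L$ with stabiliser $\Gamma_L$. Any $w \in \cF$ may be expanded about $x_0$, keeping the poles along the mirrors through $L$. We write the result as a series of monomials in $x'' - x_0$ and the remaining doubly primed variables, and decompose the factor multiplying each monomial according to level and colevel. The homogeneous differential polynomials in $x'$, $p'$, $b'$, $\eta'$ obtained in this way will be called the \emph{slices} of $w$.

\begin{prop} \label{prop:coset}
There is a model $\cW_L$ for $\Gamma_L$ that contains all the slices of all the elements of $\cW$.
\end{prop}
\begin{proof}
Let $\widehat\cO$ be the ring of $\Gamma_L$-invariant formal power series at $x_0$. It has two systems of coordinates: the $u_a - u_a(x_0)$, and the basic invariants of $\Gamma_L$ together with $x'' - x_0$. By coordinate invariance \cite[Sec.~3]{MSV}, the completion $\widehat\cM$ of $\cM_\Gamma$ at $x_0$ is also the completion of the tensor product of $\cM_{\Gamma_L}$ with the $\beta\gamma bc$ system of $x''$, $p''$, $b''$, $c''$. Each level of $\widehat\cM$ is a free $\widehat\cO$-module of finite rank, with its adic topology. The products are given by bidifferential operators, so they are continuous.

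Let $\widehat\cW$ be the closure of $\cW$, taken level by level. It is a vertex subalgebra that contains $\widehat\cO$ and is killed by the $S_i$. Each level is linearly compact, so $\pi(\widehat\cW)$ is the closure of $R_\Gamma$. This is the completion at $x_0$ of $R_{\Gamma_L} \otimes \CC[x'',p'']$.

We next show that $\widehat\cW$ contains the free fields along $L$. It contains $x''$ and $b'' = \dd x''$. It also contains an even element of level one that is mapped to $p''_i$ by $\pi$, necessarily of the form $p''_i + \del x \cdot \chi$. As $p''_i \in \widehat\cM$, the second term lies in $\widehat\cM$, hence in $\sum_a \widehat\cO \, \del\beta_a \subset \widehat\cW$. So $p''$ and $\eta'' = -G_{(0)} p''$ belong to $\widehat\cW$. If $\ell'$ is the analogue of $\ell$ for $\Gamma_L$, then $\ell - \ell' \in \widehat\cO$. It follows from \eqref{eq:N=2} that $\widehat\cW$ also contains the fields $G'$, $\Gb{}'$ and $J'$ of $\cM_{\Gamma_L}$.

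Define
\[
\cW_L = \widehat\cW \cap \cM_{\Gamma_L}.
\]
This is the span of the homogeneous elements in the commutant of $x''$, $p''$, $b''$, $\eta''$ in $\widehat\cW$. The modes of these free fields multiply and differentiate by each doubly primed variable. Since $\widehat\cW$ is closed, Taylor's formula shows that it is stable under extracting the factor of any doubly primed monomial. On each level of the completion of $\cM_{\Gamma_L}$, the eigenspaces of $J'_{(0)}$ are finite-dimensional, so a closed subspace stable under $J'_{(0)}$ contains the homogeneous components of its elements. Therefore, all slices of elements of $\widehat\cW$ lie in $\cW_L$. This and the description of $\pi(\widehat\cW)$ give $\pi(\cW_L) = R_{\Gamma_L}$. We have already checked (M1), and (M2) holds because $\widehat\cW$ contains $\widehat\cO$ and is killed by the $S_i$.
\end{proof}

\subsection{Antichiral fields}

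For an even element $w \in \cF$, we name the following coefficients:
\begin{equation} \label{eq:coeffs}
w = \pi(w) + \sum_j \bigl( K_j \, \del p_j + K'_j \, \del^2 p_j \bigr) + \sum_{i,j} \bigl( X_{ij} \, b_i \eta_j + Y_{ij} \, \del b_i \, \eta_j + Z_{ij} \, b_i \, \del\eta_j \bigr) + \cdots .
\end{equation}
The dots stand for all other monomials. We put $\Delta_{ij} = Y_{ij} - Z_{ij}$.

\begin{lemma} \label{lem:antichiral}
Let $w \in \cW$ be a homogeneous lift of $f \in \CC[V^*]^\Gamma$. Then, $\dd w = 0$, the coefficients of $\del x_i$, $\del^2 x_i$ and $\eta_i \eta_j$ in $w$ vanish, and
\begin{align}
X_{ij} &= D_{x_i} K_j, \qquad Z_{ij} = D_{x_i} K'_j, \label{eq:A1} \\
p \cdot K &= -\sum_i \ell_i D_{p_i} f, \label{eq:A2} \\
2\, p \cdot K' &= -\sum_i \bigl( D_{x_i} K_i + 2 \ell_i K_i \bigr) + \sum_{i,j} \ell_{ij} D_{p_i} D_{p_j} f, \label{eq:A3} \\
\sum_i x_i Y_{ij} &= -K'_j + \frac12 \sum_i D_{p_i} D_{x_i} K_j . \label{eq:A4}
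\end{align}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:poly}, $\cW$ has no non-zero element of negative colevel and no non-zero odd element of colevel zero. As $w$ has colevel zero, it is killed by $\dd$, $J_{(1)}$, $J_{(2)}$ and $G_{(2)}$.

The coefficients of $\del b_i$, $\del^2 b_i$ and $\del p_i \, \eta_j$ in $\dd w$ give the three vanishing statements. Those of $b_i \, \del p_j$ and $b_i \, \del^2 p_j$ give \eqref{eq:A1}. Next, $J_{(n)} = (x \cdot p)_{(n)} + n \ell_{(n-1)}$, so \eqref{eq:Wick} yields
\begin{align*}
\pi(J_{(1)} w) &= -p \cdot K - \sum_i \ell_i D_{p_i} f, \\
\pi(J_{(2)} w) &= -2\, p \cdot K' - \sum_i D_{x_i} K_i + 2 \Bigl( -\sum_i \ell_i K_i + \frac12 \sum_{i,j} \ell_{ij} D_{p_i} D_{p_j} f \Bigr).
\end{align*}
In the second line, the four terms are the single and double contractions of $x \cdot p$, followed by those of $\ell$. Similarly, the coefficient of $\eta_j$ in $G_{(2)} w$ is $-2K'_j - 2\sum_i x_i Y_{ij} + \sum_i D_{p_i} X_{ij}$. Setting these three expressions to zero gives \eqref{eq:A2}--\eqref{eq:A4}.
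\end{proof}

\subsection{Models of rank one}

In this subsection, $\Gamma$ is cyclic of order $\mu + 1 \geqslant 2$ and we drop all indices. Thus,
\[
\beta = x^{\mu+1}, \qquad C = \frac{c}{(\mu+1) x^\mu}, \qquad J = xp - \mu \frac{\del x}{x}, \qquad G = x\eta, \qquad \Gb = pb - \mu \, \del \Bigl( \frac{b}{x} \Bigr).
\]

\begin{prop} \label{prop:rankone}
Let $\cW$ be a model of rank one and let $w \in \cW$ be homogeneous. In \textup{(a)--(c)}, assume that $w$ is even and that $\dd w = 0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w$ has colevel zero and $f = \pi(w)$, then
\[
K = -\mu \frac{D_p f}{p x}, \qquad \Delta = \mu(\mu-1) \frac{D_p f}{p^2 x^3}.
\]
\item If $w$ has positive colevel, then $\pi(w) = 0$, and $K$ and $\Delta$ are polynomial.
\item If $w$ has level and colevel $3$, then $\Delta = \frac12 (1-\mu) D_x D_p X$.
\item If $w$ is odd, has level $2$ and colevel $1$, and $w_{1/2} = \lambda\, pb$, then $w = \lambda \Gb$.
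\end{enumerate}
\end{prop}
\begin{proof}
(a) If $f = 0$, then $w = 0$ by Proposition~\ref{prop:poly}. Otherwise, we may assume that $f = p^n$. Equations \eqref{eq:A2} and \eqref{eq:A3} give
\[
K = -\mu n \frac{p^{n-2}}{x}, \qquad K' = \frac{\mu n (2\mu - n)}{2} \frac{p^{n-3}}{x^2}.
\]
By \eqref{eq:A1} and \eqref{eq:A4}, $x\Delta = K' + \frac12 D_p D_x K = \mu(\mu-1) n \, p^{n-3}/x^2$. We denote this lift of $p^n$ by $a_n$. It exists whenever $\mu+1$ divides $n$, and its component of twist one is $\dd(K\eta)$.

(b) The equation $\dd w_0 = 0$ says that $w_0$ is independent of $x$, so $w_0 = 0$. By Proposition~\ref{prop:poly}, $w_1$ is polynomial, hence so is $K$. If $w$ has colevel $i$, then $\Delta$ has degree $i - 3$ in $x$. It remains to show that $\Delta = 0$ for $i = 1, 2$.

For $i = 1$, $w_1$ is a multiple of $\del(p^n)$. Subtracting the same multiple of $\del a_n$ leaves an element of twist at least $2$ and colevel $1$, which vanishes by Proposition~\ref{prop:poly}. So $w$ is a total derivative and $Y = Z$.

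For $i = 2$, $w_1$ is a combination of $x p^n \del p$, $p^{n+1} \del x$ and $p^n b\eta$. Being killed by $\dd$, it equals $\lambda p^n \Theta$, where
\[
\Theta = \dd G = b\eta + x \, \del p \in \cW .
\]
If $\lambda \neq 0$, then $\Gamma$-invariance makes $n$ divisible by $\mu+1$, and we subtract $\lambda \Theta_{(-1)} a_n$ from $w$. This does not change $\Delta$, because every term of twist two in $\Theta_{(-1)} a_n$ involves $\del p$ or $\del^2 p$. What remains has twist at least $2$, so its $\Delta$ is polynomial. Having degree $-1$ in $x$, it vanishes.

(c) Here, $w_1$ is a combination of $x^2 p \, \del p$, $x p^2 \del x$ and $xp \, b\eta$ that is killed by $\dd$, so it is a multiple of $\dd(x^2 p \eta)$. Wick's theorem gives $J_{(-1)} G = x^2 p \eta + (1-\mu) \del x \, \eta$, whence $\cW$ contains
\[
\dd (J_{(-1)} G) = 2xp \, b\eta + x^2 p \, \del p + (1-\mu)(\del b \, \eta + \del x \, \del p).
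\]
This element satisfies the asserted identity. Subtracting a multiple of it, we may assume that $w_1 = 0$, and must then show that $\Delta = 0$.

Now $w_2$ is polynomial and killed by $\dd$, so
\[
w_2 = Y (\del b \, \eta + \del x \, \del p) + Z (b \, \del\eta + x \, \del^2 p) + \lambda\, b \, \del b + \lambda' \eta \, \del\eta
\]
with constant coefficients. The component of twist one of $J_{(1)} w$ is $(Y - Z)(x \, \del p - p \, \del x)$. If $Y \neq Z$, then we may combine $J_{(1)} w$ with $\del J$ to obtain
\[
w' = x \, \del p + \psi \in \cW ,
\]
where $\psi$ has level $2$ and twist $2$, and so depends only on $x$ and its derivatives. As $\cW \subseteq \cM_\Gamma$, the element
\[
C_{(0)} w' = \mu \, \del C - \frac{\mu}{\mu+1} \frac{C \, \del\beta}{\beta}
\]
would have to lie in $\cM_\Gamma$. It does not, so $Y = Z$.

(d) The element $w - \lambda\Gb$ has colevel $1$ and twist at least $3/2$. No non-zero polynomial has these properties, so Proposition~\ref{prop:poly} applies.
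\end{proof}

\subsection{Models of rank two}

Parts (a) and (b) of Proposition~\ref{prop:rankone} determine the poles of an antichiral field along every mirror. For reasons of degree, this determines two of its coefficients completely. We write
\[
x_H = \alpha_H(x), \qquad p_H = p(\alpha_H^\vee),
\]
and let $D_H$ be the derivative with respect to $p$ in the direction $\alpha_H$.

\begin{lemma} \label{lem:global}
Let $r = 2$ and let $w \in \cW$ be a homogeneous lift of $f \in \CC[V^*]^\Gamma$. Then,
\begin{equation} \label{eq:global}
K = -\sum_H \mu_H \frac{D_H f}{p_H \, x_H} \, \alpha_H^\vee , \qquad
\Delta_{11} + \Delta_{22} = \sum_H \mu_H (\mu_H - 1) \frac{D_H f}{p_H^2 \, x_H^3}.
\end{equation}
\end{lemma}
\begin{proof}
Both identities are independent of the choice of coordinates. Fix $H$, choose unitary coordinates with $H = \{x_1 = 0\}$, and consider the slices of $w$ at any non-zero point of $H$. By Proposition~\ref{prop:coset}, they lie in a model of rank one.

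The functions $K_2$ and $\Delta_{22}$ are assembled from components of slices of twist zero, so they are regular along $H$. The functions $K_1$ and $\Delta_{11}$ are assembled from the slices that multiply monomials in the undifferentiated $x_2$ and $p_2$. These slices are killed by $\dd$, because $\dd w = 0$ and applying $\dd$ to a variable with index $2$ never produces such a monomial. Proposition~\ref{prop:rankone}(a) and (b) now show that the two sides of each identity have the same pole along $H$.

The differences of the two sides are therefore polynomial. They are homogeneous in $x$ of degrees $-1$ and $-3$, so they vanish.
\end{proof}

\noindent We can now confront \eqref{eq:global} with parts (c) and (d).

\begin{thm} \label{thm:anomaly}
If $\Gamma$ has a model, then $\an(H,L) = 0$ for all $H$ and $L$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:coset}, we may assume that $r = 2$ and $L = 0$. Choose unitary coordinates with $H = \{x_1 = 0\}$ and put $\mu = \mu_H$. Every other mirror $H'$ has $\alpha_{H'} = z x_1 + x_2$ for some $z \in \CC$. Then, $t = t_{H'} = |z|^2$ and $\alpha_{H'}^\vee = (\bar z, 1)/(1+t)$. We write $\mu' = \mu_{H'}$, let all unlabelled sums run over $H' \neq H$, and set
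\[
N = \sum \mu', \qquad \kappa = \sum \mu' t, \qquad \sigma = \sum \mu' z^2 .
\]
The reflections in $H$ permute the other mirrors, so $\sum \mu' z = \sum \mu' \bar z = 0$.

The invariants of $V^*$ of positive degree have no common zero other than the origin. We may therefore choose a homogeneous invariant of degree $n > 0$ with
\[
f = p_2^n + \tfrac12 \tau \, p_1^2 p_2^{n-2} + O(p_1^3).
\]
Since $f$ is a polynomial in $p_1^{\mu+1}$ and $p_2$, we have $(\mu - 1)\tau = 0$. Let $w$ be its lift. By Lemma~\ref{lem:global},
\begin{equation} \label{eq:K}
(K_1, K_2) = -\mu \frac{D_{p_1} f}{p_1 x_1} \, (1,0) - \sum \mu' \frac{z D_{p_1} f + D_{p_2} f}{(\bar z p_1 + p_2)(z x_1 + x_2)} \, (\bar z, 1).
\end{equation}

For a function $F(x,p)$, let $\ct{F}$ be the constant term of its Laurent expansion in $x_1$ after setting $p_1 = 0$ and $x_2 = p_2 = 1$. With these substitutions,
\begin{align*}
K_1 &= -\mu\tau \, x_1^{-1} + n\kappa \, x_1 + O(x_1^2), & K_2 &= -nN + O(x_1), \\
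\ell_1 &= \mu \, x_1^{-1} - \sigma x_1 + O(x_1^2), & \ell_2 &= N + O(x_1).
\end{align*}
From these expansions and \eqref{eq:K}, we get
\begin{gather*}
\Bigl\langle \sum_i D_{x_i} K_i \Bigr\rangle = n(\kappa + N), \qquad
\Bigl\langle \sum_i \ell_i K_i \Bigr\rangle = \mu(n\kappa + \tau\sigma) - nN^2, \\
\Bigl\langle \sum_{i,j} \ell_{ij} D_{p_i} D_{p_j} f \Bigr\rangle = -\tau\sigma - n(n-1)N .
\end{gather*}
Equation \eqref{eq:A3} therefore gives
\begin{equation} \label{eq:K'}
\ct{K'_2} = nN^2 - \tfrac12 n^2 N - \bigl( \mu + \tfrac12 \bigr)(n\kappa + \tau\sigma).
\end{equation}
Differentiating \eqref{eq:K} and using \eqref{eq:A1}, we also find
\begin{equation} \label{eq:derivs}
\begin{gathered}
\ct{D_{p_1} X_{12}} = \tau\sigma - n\kappa, \qquad \ct{D_{p_2} X_{22}} = n(n-2)N, \\
\ct{D_{x_1} D_{p_1} X_{11}} = 2n \sum \mu' t^2 - 2\tau \sum \mu' t z^2 .
\end{gathered}
\end{equation}

We now compute $\ct{\Delta_{11}}$ and $\ct{\Delta_{22}}$ separately, using the slices of $w$ at $x_0 = (0,1)$. Apply Proposition~\ref{prop:rankone}(c) to the slices of level and colevel $3$ that multiply a power of $p_2$. As $(\mu-1)\tau = 0$, the result is
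\begin{equation} \label{eq:D11}
\ct{\Delta_{11}} = \tfrac12 (1-\mu) \ct{D_{x_1} D_{p_1} X_{11}} = n(1-\mu) \sum \mu' t^2 .
\end{equation}
Next, consider the slices of level $2$ and colevel $1$ that multiply $\eta_2$ times a power of $p_2$. As $w$ has no term $\eta_1 \eta_2$, Proposition~\ref{prop:rankone}(d) shows that they are multiples of $p_1 b_1 - \mu \, \del(b_1/x_1)$. Hence,
\[
\ct{x_1 Y_{12}} = -\mu \ct{D_{p_1} X_{12}} .
\]
Substituting this into \eqref{eq:A4}, with $j = 2$, gives
\[
\ct{Y_{22}} = -\ct{K'_2} + \bigl( \mu + \tfrac12 \bigr) \ct{D_{p_1} X_{12}} + \tfrac12 \ct{D_{p_2} X_{22}} .
\]
Since $K'$ has degree $-2$ in $x$, \eqref{eq:A1} gives $\ct{Z_{22}} = -2\ct{K'_2}$. When we insert \eqref{eq:K'} and \eqref{eq:derivs}, the terms in $\tau$ and in $n^2$ cancel, leaving
\begin{equation} \label{eq:D22}
\ct{\Delta_{22}} = n \bigl( N^2 - N - (2\mu+1)\kappa \bigr).
\end{equation}

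On the other hand, the term of $H$ in the second sum of \eqref{eq:global} is a multiple of $x_1^{-3}$, so
\[
\ct{\Delta_{11} + \Delta_{22}} = n \sum \mu'(\mu'-1)(1+t)^2 .
\]
Comparing with \eqref{eq:D11} and \eqref{eq:D22}, and dividing by $n$, we arrive at
\[
\sum \mu' \Bigl( (\mu'-1)(1+t)^2 + 1 + (2\mu+1)t + (\mu-1)t^2 \Bigr) - N^2 = 0 .
\]
The left-hand side is $\an(H,L)$.
\end{proof}

\section{Anomalies of the Shephard--Todd groups} \label{sec:Groups}

We now apply Theorem~\ref{thm:anomaly}. In rank two, we abbreviate $\an(H,0)$ to $\an(H)$. The mirrors are then points of the round sphere $\mathbb{P}(V)$, and
\begin{equation} \label{eq:t}
t_{H'} = \frac{1 + \cos\vartheta}{1 - \cos\vartheta},
\end{equation}
where $\vartheta$ is the spherical distance from $H$ to $H'$. A reducible group with two mirrors has $t = 0$, so its anomalies vanish.

\subsection{The groups $G(m,k,2)$}

Put $\mu = m/k - 1$. There are $m$ mirrors $x_1 = \zeta x_2$, with $\zeta^m = 1$ and $\mu_H = 1$. They are equally spaced on the equator. If $\mu > 0$, then there are also the two coordinate axes, with $\mu_H = \mu$, which lie at the poles.

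If $H$ is a pole, then $t = 0$ for the other pole and $t = 1$ on the equator. Thus,
\begin{equation} \label{eq:pole}
\an(H) = \mu^2 + m(3\mu+1) - (\mu+m)^2 = m \Bigl( \frac{m}{k} - m \Bigr).
\end{equation}
If $H$ is on the equator, then the identity $\sum_{j=1}^{m-1} \cot^2(\pi j/m) = (m-1)(m-2)/3$ gives
\[
\an(H) = (m-1)^2 + 8\mu^2 - (m - 1 + 2\mu)^2 = 4 \Bigl( \frac{m}{k} - 1 \Bigr) \Bigl( \frac{m}{k} - m \Bigr).
\]
The poles are not mirrors when $k = m$, so we have shown:

\begin{prop} \label{prop:imprimitive}
The anomalies of $G(m,k,2)$ all vanish if and only if $k = 1$ or $k = m$.
\end{prop}

\noindent In particular, they vanish for the dihedral groups and for $G(3,1,2)$. These are the irreducible groups of rank two for which $\cW_\Gamma$ is constructed in \cite{BMR}, so this is a non-trivial check on Theorem~\ref{thm:anomaly}.

\subsection{The exceptional groups of rank two}

The mirrors of $G_4, \ldots, G_{22}$ lie on the symmetry axes of the Platonic solids \cite[Ch.~6]{LT}. Let $\mathsf{O}$, $\mathsf{C}$ and $\mathsf{E}$ be the points of the sphere over the $6$ vertices, $8$ face centres and $12$ edge midpoints of an octahedron, and let $\mathsf{T} \subset \mathsf{C}$ be a tetrahedron. Let $\mathsf{I}$, $\mathsf{D}$ and $\mathsf{M}$ be the corresponding sets of $12$, $20$ and $30$ points for an icosahedron.

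For a point $H$ of one of these sets $\mathsf{X}$, and a second set $\mathsf{Y}$, put
\[
s_j(\mathsf{X},\mathsf{Y}) = \sum_{H' \in \mathsf{Y} \setminus \{H\}} t_{H'}^j \qquad (j = 0,1,2).
\]
Table~\ref{tab:sums} lists the cosines that occur and the sums obtained from \eqref{eq:t}. The other sums that we need follow from
\[
|\mathsf{X}| \, s_j(\mathsf{X},\mathsf{Y}) = |\mathsf{Y}| \, s_j(\mathsf{Y},\mathsf{X}), \qquad s_j(\mathsf{O},\mathsf{T}) = \tfrac12 s_j(\mathsf{O},\mathsf{C}).
\]

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\[
\begin{array}{cc|l|ccc}
\mathsf{X} & \mathsf{Y} & \cos\vartheta & s_0 & s_1 & s_2 \\ \hline
\mathsf{T} & \mathsf{T} & [-1/3]_3 & 3 & 3/2 & 3/4 \\
\mathsf{O} & \mathsf{O} & [0]_4,\ [-1]_1 & 5 & 4 & 4 \\
\mathsf{O} & \mathsf{C} & [\pm 1/\sqrt3]_4 & 8 & 16 & 56 \\
\mathsf{O} & \mathsf{E} & [\pm 1/\sqrt2]_4,\ [0]_4 & 12 & 28 & 140 \\
\mathsf{C} & \mathsf{C} & [\pm 1/3]_3,\ [-1]_1 & 7 & 15/2 & 51/4 \\
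\mathsf{C} & \mathsf{E} & [\pm \sqrt{2/3}]_3,\ [0]_6 & 12 & 36 & 300 \\
\mathsf{E} & \mathsf{E} & [\pm 1/2]_4,\ [0]_2,\ [-1]_1 & 11 & 46/3 & 346/9 \\
\mathsf{I} & \mathsf{I} & [\pm 1/\sqrt5]_5,\ [-1]_1 & 11 & 15 & 35 \\
\mathsf{I} & \mathsf{D} & \bigl[\pm \bigl( \tfrac{5+2\sqrt5}{15} \bigr)^{1/2}\bigr]_5,\ \bigl[\pm \bigl( \tfrac{5-2\sqrt5}{15} \bigr)^{1/2}\bigr]_5 & 20 & 55 & 395 \\
\mathsf{I} & \mathsf{M} & \bigl[\pm \bigl( \tfrac{5+\sqrt5}{10} \bigr)^{1/2}\bigr]_5,\ \bigl[\pm \bigl( \tfrac{5-\sqrt5}{10} \bigr)^{1/2}\bigr]_5,\ [0]_{10} & 30 & 90 & 830 \\
\mathsf{D} & \mathsf{D} & [\pm \sqrt5/3]_3,\ [\pm 1/3]_6,\ [-1]_1 & 19 & 36 & 333/2 \\
\mathsf{D} & \mathsf{M} & [\pm g/\sqrt3]_3,\ [\pm 1/\sqrt3]_6,\ [\pm g^{-1}/\sqrt3]_3,\ [0]_6 & 30 & 126 & 2694 \\
\mathsf{M} & \mathsf{M} & [\pm g/2]_4,\ [\pm 1/2]_4,\ [\pm g^{-1}/2]_4,\ [0]_4,\ [-1]_1 & 29 & 196/3 & 18668/45
\end{array}
\]
\caption{Distances from a point of $\mathsf{X}$ to the other points of $\mathsf{Y}$. A subscript is the multiplicity of each value in the bracket, and $g = (1+\sqrt5)/2$.} \label{tab:sums}
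\end{table}

If the mirrors in $\mathsf{Y}$ have $\mu_{H'} = \mu'$, then they contribute
\[
\mu' \bigl( \mu' s_0 + (2\mu_H + 2\mu' - 1) s_1 + (\mu_H + \mu' - 2) s_2 \bigr)
\]
to the first sum in Definition~\ref{def:anomaly} and $\mu' s_0$ to the second. For instance, $G_{16}$ has mirrors $\mathsf{I}$ with $\mu_H = 4$, so its anomaly is $4(44 + 225 + 210) - 44^2 = -20$. The results are collected in Table~\ref{tab:anomalies}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{l|l|r||l|l|r}
\Gamma & \text{mirrors} & \an & \Gamma & \text{mirrors} & \an \\ \hline
G_4 & \mathsf{T}_3 & 0 & G_{14} & \mathsf{C}_3,\ \mathsf{E}_2 & 0 \\
G_5 & \mathsf{C}_3 & -12 & G_{15} & \mathsf{O}_2,\ \mathsf{C}_3,\ \mathsf{E}_2 & -672 \\
G_6 & \mathsf{O}_2,\ \mathsf{T}_3 & 0 & G_{16} & \mathsf{I}_5 & -20 \\
G_7 & \mathsf{O}_2,\ \mathsf{C}_3 & -120 & G_{17} & \mathsf{I}_5,\ \mathsf{M}_2 & -230 \\
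G_8 & \mathsf{O}_4 & 0 & G_{18} & \mathsf{I}_5,\ \mathsf{D}_3 & -690 \\
G_9 & \mathsf{O}_4,\ \mathsf{E}_2 & -16 & G_{19} & \mathsf{I}_5,\ \mathsf{D}_3,\ \mathsf{M}_2 & -3300 \\
G_{10} & \mathsf{O}_4,\ \mathsf{C}_3 & -80 & G_{20} & \mathsf{D}_3 & -198 \\
G_{11} & \mathsf{O}_4,\ \mathsf{C}_3,\ \mathsf{E}_2 & -480 & G_{21} & \mathsf{D}_3,\ \mathsf{M}_2 & -24 \\
G_{12} & \mathsf{E}_2 & -64 & G_{22} & \mathsf{M}_2 & -616 \\
G_{13} & \mathsf{O}_2,\ \mathsf{E}_2 & -176 & & &
\end{array}
\]
\caption{The anomaly at a mirror of the first set listed. Subscripts are the orders $\mu_H + 1$. For $G_6$ and $G_{14}$, the anomaly also vanishes on the second set.} \label{tab:anomalies}
\end{table}

\begin{prop} \label{prop:exceptional}
Among $G_4, \ldots, G_{22}$, the groups whose anomalies all vanish are $G_4$, $G_6$, $G_8$ and $G_{14}$.
\end{prop}

\subsection{The counterexamples}

\begin{thm} \label{thm:counter}
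Suppose that $\Gamma$ has a parabolic subgroup which is either $G(m,k,2)$, with $1<k<m$, or an exceptional group of rank two other than $G_4$, $G_6$, $G_8$ and $G_{14}$. Then, $\Gamma$ has no model, so the Bonetti--Meneghelli--Rastelli conjecture fails for $\Gamma$. This applies to $G(m,k,r)$, for all $1<k<m$ and $r \geqslant 2$, to fifteen exceptional groups of rank two, and to $G_{31}$.
\end{thm}
\begin{proof}
The first statement follows from Theorem~\ref{thm:anomaly} and Propositions~\ref{prop:imprimitive} and \ref{prop:exceptional}. In $G(m,k,r)$, the pointwise stabiliser of $x_1 = x_2 = 0$ is $G(m,k,2)$. The $60$ mirrors of $G_{31}$ are the $28$ mirrors of $G(4,2,4)$ and $32$ others whose equations involve all four coordinates \cite{LT}. The pointwise stabiliser of $x_1 = x_2 = 0$ in $G_{31}$ is therefore $G(4,2,2)$.
\end{proof}

\noindent Several of these groups are crystallographic, including $G(4,2,r)$, $G(6,2,r)$, $G(6,3,r)$, $G_5$ and $G_{31}$. The conjecture thus cannot be rescued by restricting to the class of groups that is relevant to four-dimensional physics. It would be interesting to know whether $G_4$, $G_6$, $G_8$ and $G_{14}$ do have models.

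\end{document}
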